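\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EN}{\mathbb{E}_N}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}

\title{Global Guarantees for Learning Gaussian Mixtures\\ by Wasserstein Gradient Descent with Narrow Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gradient descent on the locations of an equally weighted Gaussian mixture is the particle form of the Wasserstein gradient flow of the likelihood. It is known to have bad limits. We prove that it succeeds globally, in polynomial time, once the fitted components are made narrower than the true ones. Take $N$ samples from any Gaussian location mixture with compactly supported mixing distribution, in any fixed dimension, and fit components with variance of order $1/\log N$. Start from any bounded configuration of polynomially many particles, perturbed once by $1/N$. Then the iterates estimate the score with average squared error $\mathrm{polylog}(N)/N$. A single Fisher-Rao step turns them into densities with squared Hellinger error $\mathrm{polylog}(N)/N$, whose log-likelihood is within the same margin of the nonparametric maximum. If the particles start at the data, $N^{1+o(1)}$ of them suffice. We assume neither separation, nor a bound on the number of components, nor convergence of the iterates. The proof shows that gradient descent expands a fixed reference measure at every statistically poor configuration, which it cannot keep doing for long.
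\end{abstract}

\section{Introduction}

Mixture models are usually fitted by local search on the likelihood, although very little guarantees that such a search ends anywhere useful. This paper gives a global guarantee, with finitely many samples, particles and iterations, for the simplest method of this kind.

Let $X_1,\dots,X_N\in\R^d$ be i.i.d.\ with density
\[
p=\rho^\star*\phi,
\]
where $\phi$ is the density of $\mathcal N(0,I_d)$ and the mixing distribution $\rho^\star$ is unknown. The nonparametric maximum likelihood estimator (NPMLE) of \citet{kw} maximizes the likelihood over all mixing distributions. It estimates both $p$ and the score $\nabla\log p$ at a nearly parametric rate \citep{zhang,jz,sg}. In fixed dimension it can be approximated in polynomial time by convex methods, which reweight a grid or a diffuse measure; see \citet{gm} for a recent certified algorithm.

Methods that move a finite set of particles are much less well understood. \citet{ywr} studied the Wasserstein and Wasserstein-Fisher-Rao (WFR) gradient flows of the likelihood. They proved that WFR descent from a fully supported measure can only converge to an NPMLE. They left open the behavior of finitely many particles, and that of Wasserstein descent, which moves particles without reweighting them. \citet{wang} recently proved that WFR descent does converge. They also gave data sets of three points on which the particle algorithm, and Wasserstein descent from a Gaussian initialization, have suboptimal limits. Exact optimality therefore fails in general. The question that remains is whether particle descent reaches the \emph{statistical} accuracy of the NPMLE, and how quickly.

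The same question appears in the literature on the EM algorithm, since Wasserstein descent is gradient EM with equal weights. With as many particles as true components, the population likelihood has bad local maxima \citep{jin}. With more particles, global convergence is known for a single Gaussian \citep{xfd}, and for well-separated mixtures if the weights are re-optimized at every step \citep{zhou}. The latter result is polynomial in $d$ and recovers the parameters, but its algorithm needs strong separation in high dimension \citep{zzxfd}. EM with free weights also converges globally on the line \citep{em1d}. For general problems over measures, the global guarantees of \citet{chizat} require an initialization that covers the space and weights that move much faster than locations.

We answer the question after one change to the objective: the fitted components have variance $\sigma^2\asymp1/\log N$ instead of $1$. This model still contains the truth, and the change costs only logarithmic factors in statistical accuracy. Theorem~\ref{thm:landscape} shows that, given enough particles, every local maximum of the resulting likelihood is nearly optimal statistically, up to one update of the weights. Theorem~\ref{thm:gd} shows that noiseless gradient descent reaches this accuracy in polynomial time. To our knowledge, this is the first global, polynomial-time guarantee for fixed-weight likelihood descent that covers all compactly supported mixing distributions in every fixed dimension.

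\section{The likelihood with narrow components}

\begin{assumption}\label{ass}
The dimension $d$ is fixed, and $\rho^\star$ is supported in the centered ball of a fixed radius $R\ge1$. The bandwidth is $\sigma=(\kappa\log N)^{-1/2}$, where $\kappa\ge\kappa_0(d,R)$ is a fixed constant. The sample size satisfies $N\ge N_0(d,R,\kappa)$, and the number of particles satisfies $m\ge N$.
\end{assumption}

Let $\phi_\sigma$ be the density of $\mathcal N(0,\sigma^2I_d)$, write $\EN u=N^{-1}\sum_iu(X_i)$, and set
\[
\ell_N(\rho)=-\EN\log(\rho*\phi_\sigma).
\]
Every mixture of unit Gaussians is a mixture of narrow ones. Hence $\inf\ell_N$ is at most the negative log-likelihood of the classical NPMLE. In particular,
\[
p=\pi*\phi_\sigma,\qquad\text{where}\qquad \pi=\rho^\star*\mathcal N(0,\tau I_d),\quad\tau=1-\sigma^2 .
\]
The mixing distribution $\pi$ has a smooth density, however rough $\rho^\star$ is.

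For a configuration $\mu=(\mu^{(1)},\dots,\mu^{(m)})$, define
\[
\rho_\mu=\frac1m\sum_{j=1}^m\delta_{\mu^{(j)}},\qquad f_\mu=\rho_\mu*\phi_\sigma,\qquad F(\mu)=\ell_N(\rho_\mu),\qquad
\gamma_j(x)=\frac{\phi_\sigma(x-\mu^{(j)})}{mf_\mu(x)} .
\]
One Fisher-Rao step of unit size, which is one EM update of the weights, gives
\[
\rho_\mu^+=\sum_{j=1}^m\omega_j\delta_{\mu^{(j)}},\qquad\omega_j=\EN\gamma_j,\qquad f_\mu^+=\rho_\mu^+*\phi_\sigma .
\]
We measure the quality of $\mu$ by
\[
\err(\mu)=\int|\nabla\log f_\mu-\nabla\log p|^2\,p\;+\;d_H^2(f^+_\mu,p)\;+\;\Big[\ell_N(\rho_\mu^+)-\inf_{\rho\in\cP(\R^d)}\ell_N(\rho)\Big],
\]
where $d_H^2(f,p)=\int(\sqrt f-\sqrt p)^2$. By Tweedie's formula, the first term is the regret of the denoiser $x+\nabla\log f_\mu(x)$ against the Bayes rule. No estimator makes either of the first two terms $o(1/N)$ uniformly in $\rho^\star$, even over point masses.

\paragraph{Notation.} The symbol $|\cdot|$ is the Euclidean norm, $\Omega$ is the closed centered ball of radius $1/\sigma$, and $\cP(\cdot)$ denotes probability measures. Positive constants $C,c,C_0,\dots$ depend only on $d$ and $R$. The letter $L$ stands for a \emph{logarithmic factor} $C\sigma^{-k}$, with $k$ depending only on $d$. The values of $C$, $c$ and $L$ may change between occurrences.

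\medskip
Let $b=\nabla\log\pi$. The generator of $m$ independent Langevin diffusions with stationary law $\pi$ is
\[
\cA=\sum_{j=1}^m\big(\Delta_j+b(\mu^{(j)})\cdot\nabla_j\big).
\]
It enters only the analysis. Our first result says that this one operator detects every poor configuration. The proof is in Appendix~\ref{app:landscape}.

\begin{theorem}[Landscape]\label{thm:landscape}
Let Assumption~\ref{ass} hold. With probability at least $1-1/(2N)$, every $\mu\in\Omega^m$ satisfies
\begin{equation}\label{eq:main}
-\cA F(\mu)\;\ge\;\frac{\err(\mu)}{L}-L\,\delta(\mu),\qquad\text{where}\qquad
\delta(\mu)=\frac1N+\frac{\exp(F(\mu)+C_0/\sigma)}{m}.
\end{equation}
On the same event, every local minimizer $\mu$ of $F$ on $(\R^d)^m$ satisfies $\err(\mu)\le L\,\delta(\mu)$.
\end{theorem}

Note that $e^{C_0/\sigma}=N^{o(1)}$. The factor $e^{F(\mu)}$ accounts for configurations that waste most of their particles far from the bulk of the data. It can only decrease along gradient descent.

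\section{Wasserstein gradient descent}

\subsection{Algorithm and convergence}

The updates below are the particle Wasserstein gradient descent of \citet{ywr}, with kernel $\phi_\sigma$.

\begin{center}
\fbox{\parbox{0.92\textwidth}{
\textbf{Algorithm 1} (Wasserstein gradient descent with narrow components).

\textbf{Input:} the data, points $z_1,\dots,z_m$, a step size $\eta$, and a number of iterations $n_0$.

\textbf{Initialization:} $\mu_0^{(j)}=z_j+\xi_j/N$, with $\xi_j$ i.i.d.\ uniform on the unit ball.

\textbf{Updates:} $\mu_{n+1}=\mu_n-\eta m\nabla F(\mu_n)$, that is,
\[
\mu_{n+1}^{(j)}=\mu_n^{(j)}+\frac{\eta}{N\sigma^2}\sum_{i=1}^N\frac{\phi_\sigma(X_i-\mu_n^{(j)})}{f_{\mu_n}(X_i)}\,(X_i-\mu_n^{(j)}).
\]
\textbf{Output:} $\widehat f=f^+_{\mu_n}$, for the index $n<n_0$ that minimizes $\ell_N(\rho^+_{\mu_n})$.
}}
\end{center}

The reweighted measures are used only for the output and are never fed back into the iteration. The next two results are proved in Appendix~\ref{app:gd}.

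\begin{theorem}[Global convergence]\label{thm:gd}
Let Assumption~\ref{ass} hold. Let $z_1,\dots,z_m$ be any points of norm at most $1/(2\sigma)$, possibly depending on the data. Take $0<\eta\le1/(mN)$ and put $T=n_0\eta$. With probability at least $1-1/N$,
\[
\frac1{n_0}\sum_{n=0}^{n_0-1}\err(\mu_n)\;\le\;L\left(\frac1T+\frac1N+\frac{\exp(F(\mu_0)+C_0/\sigma)}{m}\right).
\]
The same bound holds for $d_H^2(\widehat f,p)$ and for the likelihood gap $-\EN\log\widehat f-\inf\ell_N$.
\end{theorem}

\begin{corollary}\label{cor}
Take $\eta=1/(mN)$ and $n_0=mN^2$. With probability at least $1-1/N$, the three quantities in Theorem~\ref{thm:gd} are bounded as follows.
\begin{enumerate}
\item (Start at the data.) Suppose that $N$ divides $m$ and that $z_1,\dots,z_m$ list each observation $m/N$ times. The bound is $N^{-1+o(1)}$ if $m=N$, and $L/N$ if $m\ge Ne^{C_0/\sigma}$.
\item (Start anywhere.) Suppose that $\max_j|z_j|\le R_0$ for a fixed $R_0$, and that $N$ is large enough in terms of $R_0$. The bound is $L/N$ if $m\ge N^{k_0}$, where $k_0$ depends only on $d,R,\kappa,R_0$.
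\end{enumerate}
\end{corollary}

Part 2 allows all the $z_j$ to coincide, or to sit at a bad local optimum of a smaller model. In part 1 the initial fit is essentially a kernel density estimate, whose squared bias is of order $(\log N)^{-2}$. The nearly parametric rate is thus produced by the descent. The two geometries have separate roles: the Wasserstein steps learn the score, and the Fisher-Rao step removes mass stranded in the tails.

\subsection{Key ideas}

Along the mean-field Wasserstein flow, a formal computation gives
\[
\frac{\mathrm d}{\mathrm dt}\mathsf{KL}(\rho_t\,\|\,\pi)=\int(\Delta+b\cdot\nabla)\,\delta\ell_N(\rho_t)\dd\rho_t ,
\]
where $\delta\ell_N$ is the first variation. For the population loss, the right-hand side is minus the squared score error, up to a factor $1/\tau$ and a remainder. The remainder involves the difference between two posterior means of a fixed analytic function, one under the prior $\rho_t$ and one under $\pi$. Lemma~\ref{lem:post} bounds this difference by $C\sigma$ times the score error itself, plus $e^{-c/\sigma^2}$, for \emph{every} prior. This is where narrow components help, and it dictates the choice $\sigma^2\asymp1/\log N$.

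With finitely many particles, each particle also interacts with itself, and this interaction works against us where particles are sparse. We cannot assume that sparse regions do not form. We show instead that their cost is absorbed by the score error, using a weighted Poincar\'e inequality. The result is \eqref{eq:main}. Since $-m\cA F$ is the rate at which the gradient flow expands the probability measure $\pi^{\otimes m}$, Theorem~\ref{thm:gd} follows by a change of variables.

Several ingredients have precedents. Differentiating one functional along the flow of another is the flow interchange of \citet{mms}. \citet{lr} use entropy in this way for spectrally nonnegative interaction energies. The joint entropy of the particles was used by \citet{bbg} for Stein variational gradient descent. \citet{bala} used it for kernel drifting models, where a self-interaction term also appears and is controlled when the particles are locally well populated. Bounding derivatives of Gaussian mixtures by analytic interpolation is in the spirit of \citet{jz}, and our covering and likelihood bounds follow \citet{gv} and \citet{zhang}. The new steps are Lemma~\ref{lem:post}, the treatment of sparse regions, and the resulting inequality \eqref{eq:main}.

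\section{Discussion}

Narrowing the components makes fixed-weight likelihood descent globally reliable in fixed dimension. The result has limits. The output estimates the density and the score, but it is not a mixture of unit Gaussians and does not estimate $\rho^\star$. We prove nothing for $\sigma=1$. The constants depend badly on $d$ and $R$, and we do not claim to be faster than convex methods. The guarantee concerns the average and the selected iterate, rather than the last one. It would be interesting to treat the last iterate, the full EM step, and weights that evolve together with the locations.

\appendix

\section{Preliminaries}\label{app:prelim}

Assumption~\ref{ass} is in force throughout. By the choice of $N_0$, the bandwidth $\sigma$ is as small as we need; in particular $R\le1/\sigma$, $\tau\ge1/2$ and $2\pi\sigma^2\le1$ (here $\pi$ is the number). Also $L/N$ is small for each logarithmic factor $L$ that we use. By the choice of $\kappa_0$, each term $Le^{-c/\sigma^2}$ that occurs is at most $N^{-3}$. We write $Z$ for a standard Gaussian vector.

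\subsection{The true density}

Comparing the Gaussian components one at a time gives
\begin{equation}\label{eq:ratio}
e^{-2|z|/\sigma-|z|^2/2}\le\frac{p(x+z)}{p(x)}\le e^{2|z|/\sigma},\qquad x\in\Omega,\ z\in\R^d .
\end{equation}
Also $p\le1$, $p(x)\ge ce^{-|x|^2}$ and $|\nabla\log p(x)|\le|x|+R$ everywhere.

We have $b(\theta)=(\beta(\theta)-\theta)/\tau$, where $\beta(\theta)$ is the mean of the probability measure proportional to $e^{-|\theta-\xi|^2/(2\tau)}\rho^\star(\mathrm d\xi)$. Thus $|\beta|\le R$. The Jacobian $\nabla\beta$ is a covariance matrix divided by $\tau$, so $\nabla^2\log\pi\succeq-2I_d$. With $\xi$ drawn from this measure, $\beta(\theta+z)=\mathbb E[\xi e^{z\cdot\xi/\tau}]/\mathbb E[e^{z\cdot\xi/\tau}]$. For complex $z$ with $|z|\le\tau/(2R)$, the denominator has modulus at least $2-\sqrt e$. Cauchy's estimates give
\begin{equation}\label{eq:analytic}
|\partial^\alpha\beta(\theta)|\le\alpha!\,C^{|\alpha|+1}\qquad\text{for all multi-indices $\alpha$ and all }\theta\in\R^d .
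\end{equation}

The density $p$ satisfies the Poincar\'e inequality $\mathrm{Var}_p(u)\le e^{4R^2}\int|\nabla u|^2p$ \citep{bgmz}. Gaussian integration by parts gives $\mathbb E|Z|^2u(Z)^2\le2d\,\mathbb Eu(Z)^2+4\,\mathbb E|\nabla u(Z)|^2$. Applying this to each component of $p$, we obtain
\begin{equation}\label{eq:poincare}
\int(1+|x|^2)\Big(u-\int up\Big)^2p\le C\int|\nabla u|^2p
\end{equation}
for smooth $u$ such that $u$ and $\nabla u$ grow polynomially.

For a nonzero positive measure $\nu$ with $\nu*\phi_\sigma$ finite, denote posterior expectations by
\[
\langle B\rangle_{\nu,x}=\frac{\int B(\theta)\phi_\sigma(x-\theta)\,\nu(\mathrm d\theta)}{(\nu*\phi_\sigma)(x)} .
\]
Completing the square shows that
\begin{equation}\label{eq:laplace}
\big\langle e^{t\cdot(\theta-x)/\sigma}\big\rangle_{\nu,x}=e^{|t|^2/2}\,\frac{(\nu*\phi_\sigma)(x+\sigma t)}{(\nu*\phi_\sigma)(x)},\qquad t\in\R^d .
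\end{equation}
Finally, $(\Delta_\theta+b(\theta)\cdot\nabla_\theta)\phi_\sigma(x-\theta)=G_x(\theta)\phi_\sigma(x-\theta)$, where
\[
G_x(\theta)=\frac{|\theta-x|^2}{\sigma^4}-\frac d{\sigma^2}-\frac{b(\theta)\cdot(\theta-x)}{\sigma^2}.
\]
Integration by parts gives $\langle G_x\rangle_{\pi,x}=0$ and $\langle b\rangle_{\pi,x}=\nabla\log p(x)$.

\subsection{Quantities attached to a configuration}

Fix $\mu\in\Omega^m$, and write $\rho=\rho_\mu$ and $f=f_\mu$. To handle regions with few particles we add a small floor to $f$. Let $\varepsilon=\sigma^{-d-4}/m\le1$, and define
\begin{gather*}
\nu=\rho+\varepsilon\,\mathrm{Leb},\qquad g=\nu*\phi_\sigma=f+\varepsilon,\qquad q=\varepsilon/g,\qquad\psi=\log(g/p),\qquad\bar\psi=\int\psi p,\\
J=\int|\nabla\psi|^2p,\qquad V=\int(\psi-\bar\psi)^2p,\qquad U=\int_\Omega(1+|x|^2)\,q\,p .
\end{gather*}
By \eqref{eq:poincare}, $V\le CJ$. Let $h(x)$, $\tilde h(x)$ and $h_0(x)$ be the posterior expectations of $G_x$ under $\rho$, $\nu$ and $\mathrm{Leb}$ respectively. Then
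\[
\tilde h=(1-q)h+qh_0,\qquad h_0(x)=-\mathbb E\,(\mathrm{div}\,b)(x+\sigma Z),\qquad|h_0|\le C .
\]
For the Fisher-Rao step we also need
\[
w=\big(\log(f/p)-\bar\psi-1\big)_+,\qquad v(x)=\sum_j\gamma_j(x)\,(w*\phi_\sigma)(\mu^{(j)}).
\]

We record some crude bounds. Since the particles lie in $\Omega$, we have $e^{-2/\sigma^4}\le f\le\sigma^{-d}$ on $\Omega$. On all of $\R^d$,
\[
|\nabla\log f|\le\frac{|x|+1/\sigma}{\sigma^2},\qquad|\psi|\le C\,\frac{|x|^2+\sigma^{-2}}{\sigma^2},\qquad|h|+|\tilde h|\le C\,\frac{|x|^2+\sigma^{-2}}{\sigma^4}.
\]
Hence $|\bar\psi|\le C\sigma^{-4}$. The integrals of $|\tilde h|$, $|\psi-\bar\psi|$ and $|\nabla\log(f/p)|^2$ against $p$ over $\Omega^c$ are at most $Le^{-c/\sigma^2}\le1/N$. Next, $\log(f/p)\le C\sigma^{-2}$ everywhere: for $|x|\le2/\sigma$ use $f\le\sigma^{-d}$, and otherwise use $f\le\sigma^{-d}e^{-|x|^2/(8\sigma^2)}$. As $f\le g$, it follows that
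\begin{equation}\label{eq:w}
0\le w\le\min\{C\sigma^{-4},(\psi-\bar\psi)^2\}.
\end{equation}

\subsection{Uniform concentration}

Let $\ell^\star=-\EN\log p$.

\begin{lemma}\label{lem:conc}
With probability at least $1-1/(2N)$, the following hold.
\begin{enumerate}
\item $\max_i|X_i|\le1/(2\sigma)$ and $\EN|x|^2\le C$.
\item For every $\mu\in\Omega^m$ and each $u\in\{\tilde h,\ (1+|x|^2)q,\ \psi-\bar\psi,\ v\}$,
\[
\Big|\EN u-\int_\Omega up\Big|\le L\Big(\frac1N\int_\Omega u^2p\Big)^{1/2}+\frac LN .
\]
\item For every $\rho\in\cP(\Omega)$, we have $d_H^2(\rho*\phi_\sigma,p)\le\ell_N(\rho)-\ell^\star+L/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from Gaussian tail bounds.

Let $\mathcal Q$ be the set of functions $x\mapsto\int\phi_\sigma(x-\theta)P_\theta(x)\rho(\mathrm d\theta)$ on $\Omega$. Here $\rho\in\cP(\Omega)$, and each $P_\theta$ is a polynomial of degree at most $2$ that is bounded by $\sigma^{-7}$ on $\Omega$. The exponent $s=|x-\theta|^2/(2\sigma^2)$ is at most $2\sigma^{-4}$. For any constant $C$, a Taylor expansion of $e^{-s}$ to order $C'\sigma^{-4}$ therefore puts $\mathcal Q$ within uniform distance $e^{-C\sigma^{-4}}$ of a space of polynomials of dimension $O(\sigma^{-4d})$. Since $\mathcal Q$ is bounded by $\sigma^{-d-7}$, a volume bound shows that it has a uniform $3e^{-C\sigma^{-4}}$-cover of log-cardinality $O(\sigma^{-4d-4})$.

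The functions $f$, $fh$ and $fv$ belong to $\mathcal Q$. Since $f\ge e^{-2/\sigma^4}$ on $\Omega$, each $u$ in part 2 is an $e^{C\sigma^{-4}}$-Lipschitz function of these three and of the bounded scalar $\bar\psi$. So each of the four families has a uniform $1/N$-net on $\Omega$ of log-cardinality at most $L$. The same is true of $\{\log(\rho*\phi_\sigma):\rho\in\cP(\Omega)\}$. The functions $u$ are bounded by $L$ on $\Omega$. Bernstein's inequality for $u\mathbf 1_\Omega$ and a union bound over the nets prove part 2.

For a fixed $f=\rho*\phi_\sigma$, the product $\prod_i(\mathbf 1_\Omega\sqrt{f/p})(X_i)$ has mean $(\int_\Omega\sqrt{fp})^N$. By Markov's inequality and a union bound over the net,
\[
\tfrac12\EN\log(f/p)\le\log\int_\Omega\sqrt{fp}+\frac LN
\]
for all such $f$, outside an event of probability $N^{-2}$ and provided part 1 holds. Since $\log\int\sqrt{fp}\le-\frac12d_H^2(f,p)$, this is part 3.
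\end{proof}

\section{Stability of posterior expectations}\label{app:post}

\begin{lemma}\label{lem:post}
Let $\nu$ be any nonzero positive measure such that $g=\nu*\phi_\sigma$ is finite everywhere. Put $\psi=\log(g/p)$ and $J=\int|\nabla\psi|^2p$. Let $K\ge1$, and suppose that for each $x\in\Omega$ the smooth function $B_x$ satisfies
\[
|\partial^\alpha B_x(\theta)|\le\alpha!\,K^{|\alpha|+1}(1+|\theta-x|^2)\qquad\text{for all }\alpha\text{ and }\theta .
\]
Then, for $\sigma$ small enough and with constants that may also depend on $K$,
\[
\int_\Omega\min\Big\{1,\big|\langle B_x\rangle_{\nu,x}-\langle B_x\rangle_{\pi,x}\big|^2\Big\}\,p(x)\dd x\le C\big(\sigma^2J+e^{-c/\sigma^2}\big).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: a local measure of the score error.} For $u\in\R^d$ with $\|u\|_1\le1$, define
\[
W_u(x)=\sigma\int_\R|\nabla\psi(x+\sigma tu)|\,e^{-t^2}\dd t .
\]
Then
\begin{equation}\label{eq:osc}
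|\psi(x+\sigma tu)-\psi(x)|\le e^{t^2}W_u(x),\qquad t\in\R .
\end{equation}
By Cauchy-Schwarz and \eqref{eq:ratio},
\[
\int_\Omega W_u^2p\le C\sigma^2J\int_\R e^{-t^2+2|t|+t^2/2}\dd t\le C\sigma^2J .
\]

Write a monomial of degree $j\ge1$ as $y^\alpha=y_{i_1}\cdots y_{i_j}$. With independent uniform signs $\epsilon_1,\dots,\epsilon_j$, polarization gives
\begin{equation}\label{eq:polar}
y^\alpha=\frac{j^j}{j!}\,\mathbb E\big[\epsilon_1\cdots\epsilon_j\,(u_{\alpha,\epsilon}\cdot y)^j\big],\qquad u_{\alpha,\epsilon}=\frac1j\sum_{l=1}^j\epsilon_le_{i_l},\qquad\|u_{\alpha,\epsilon}\|_1\le1 .
\end{equation}
Let $W^{(j)}$ be the average of $W_{u_{\alpha,\epsilon}}$ over the signs and over all $\alpha$ with $|\alpha|=j$. Let $W=\sum_{j\ge1}2^{-j}W^{(j)}$. By Jensen's inequality $\int_\Omega W^2p\le C\sigma^2J$, and $W_{e_i}\le2dW$ for each $i$. It is therefore enough to prove that, for each $x\in\Omega$,
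\begin{equation}\label{eq:pointwise}
\min\big\{1,|\langle B_x\rangle_{\nu,x}-\langle B_x\rangle_{\pi,x}|\big\}\le C\big(W(x)+e^{-c/\sigma^2}\big).
\end{equation}
Fix $x$. The claim is trivial if $2dW>e^{-4}$. Otherwise, for a small constant $c_0$ chosen below, define $r\ge2$ by
\[
r^2=\min\Big\{\frac{c_0^2}{\sigma^2},\ \log\frac1{2dW}\Big\}.
\]
Then $\sigma r\le c_0$, $e^{r^2}W_{e_i}\le1$, and $e^{-r^2}\le2dW+e^{-c_0^2/\sigma^2}$.

\textbf{Step 2: Laplace transforms.} Let $Q$ and $Q^\star$ be the posterior laws of $y=(\theta-x)/\sigma$ under $\nu$ and $\pi$. Let $M$ and $M^\star$ be their Laplace transforms. By \eqref{eq:laplace} and \eqref{eq:ratio}, for $t\in\R^d$,
\[
M(t)=M^\star(t)\,e^{\psi(x+\sigma t)-\psi(x)},\qquad M^\star(t)\le e^{|t|^2/2+2|t|}\le e^{2+|t|^2}.
\]
By \eqref{eq:osc}, $M(te_i)\le e^{3+t^2}$ for real $t$ with $|t|\le r$. Since $M$ is convex,
\begin{equation}\label{eq:mgf}
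\max\{M(tu),M^\star(tu)\}\le e^{3+t^2}\qquad\text{for }|t|\le r,\ \|u\|_1\le1 .
\end{equation}

\textbf{Step 3: moments.} Fix $u$ with $\|u\|_1\le1$, and consider the entire function $D(z)=M(zu)-M^\star(zu)$. For $|t|\le r$ and real $s$, the bounds \eqref{eq:osc} and \eqref{eq:mgf} give
\[
|D(t)|\le e^{3+2t^2}W_u,\qquad|D(t+\mathrm is)|\le2e^{3+t^2}.
\]
Apply the maximum principle to $D(z)e^{-2z^2+3\mathrm irz}$ on the rectangle $|t|\le r$, $0\le s\le r$. On the bottom side its modulus is at most $e^3W_u$. On the other three sides it is at most $2e^{3-t^2+2s^2-3rs}\le2e^{3-r^2}$. The lower half-plane is symmetric, so
\[
|D(z)|\le2e^3\big(W_u+e^{-r^2}\big)\,e^{3r|z|+2|z|^2},\qquad|z|\le r .
\]
For $1\le j\le r^2$, use Cauchy's estimate on the circle $|z|=j/r$, where $3r|z|+2|z|^2\le5j$. It gives
\begin{equation}\label{eq:moment}
\Big|\int(u\cdot y)^j\dd(Q-Q^\star)\Big|=|D^{(j)}(0)|\le2e^{3+5j}r^j\big(W_u+e^{-r^2}\big).
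\end{equation}

\textbf{Step 4: Taylor expansion.} Let $k=\lfloor r^2\rfloor$, and expand $B_x(x+\sigma y)$ in $y$ up to degree $k-1$. The constant term has the same mean under $Q$ and $Q^\star$. There are at most $d^j$ monomials of degree $j$, and $j^j/j!\le e^j$. By \eqref{eq:polar} and \eqref{eq:moment}, the terms of degree $j$ contribute at most
\[
2e^3K\,(e^6dK\sigma r)^j\big(W^{(j)}+e^{-r^2}\big)
\]
to the difference of the means. If $e^6dKc_0\le1/2$, these contributions sum to at most $C(W+e^{-r^2})$.

The Taylor remainder is at most $K(K\sigma\|y\|_1)^k(1+|y|^2)$. By \eqref{eq:mgf} with $t=\pm r$, under either law
\[
\mathbb E|y_i|^l\le2e^{3+r^2}\,l!\,r^{-l}\le2e^{3+r^2}(2r)^l,\qquad l\le2r^2 .
\]
Take $l=k$ and $l=k+2$, and use $r^2\le k+1$. The remainder then has mean at most $(C\sigma r)^k$, with $C$ independent of $c_0$. For $c_0$ small this is at most $e^{-k}\le e^{1-r^2}$. This proves \eqref{eq:pointwise}.
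\end{proof}

\begin{lemma}[Population inequality]\label{lem:pop}
For every $\mu\in\Omega^m$, in the notation of Appendix~\ref{app:prelim},
\[
\int_\Omega\tilde hp\ge\frac J2-\frac2N,\qquad\int_\Omega\tilde h^2p\le L\Big(J+\frac1N\Big).
\]
\end{lemma}

\begin{proof}
By the definition of $G_x$, we have $g\tilde h=\mathrm{div}\big(g\,(\nabla\log g-\langle b\rangle_{\nu,x})\big)$. Since $\nabla(p/g)=-(p/g)\nabla\psi$, integration by parts gives
\[
\int\tilde hp=\int\nabla\psi\cdot\big(\nabla\log g-\langle b\rangle_{\nu,x}\big)\,p .
\]
There is no boundary term, because $p$ has Gaussian tails and the other factors grow polynomially.

Let $E(x)=\langle\beta\rangle_{\nu,x}-\langle\beta\rangle_{\pi,x}$. Tweedie's formula gives $\langle\theta\rangle_{\nu,x}-\langle\theta\rangle_{\pi,x}=\sigma^2\nabla\psi$. Together with $\langle b\rangle_{\pi,x}=\nabla\log p$, this yields
\[
\nabla\log g-\langle b\rangle_{\nu,x}=\nabla\psi-\frac{E-\sigma^2\nabla\psi}{\tau}=\frac{\nabla\psi-E}{\tau}.
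\]
By \eqref{eq:analytic}, Lemma~\ref{lem:post} applies to each coordinate of $\beta$. Since $|E|\le2R$ everywhere, we get $\int|E|^2p\le C(\sigma^2J+e^{-c/\sigma^2})$. Hence, for small $\sigma$,
\[
\tau\int\tilde hp\ge\frac34J-\int|E|^2p\ge\frac J2-Ce^{-c/\sigma^2}.
\]
The first claim follows after removing the integral over $\Omega^c$.

For the second claim, apply Lemma~\ref{lem:post} to
\[
\sigma^4G_x(\theta)=\frac{|\theta-x|^2}{\tau}-d\sigma^2-\frac{\sigma^2}{\tau}(\beta(\theta)-x)\cdot(\theta-x).
\]
Its hypothesis holds by \eqref{eq:analytic} and $\sigma^2|x|\le1$. Since $\langle G_x\rangle_{\pi,x}=0$ and $|\tilde h|\le C\sigma^{-6}$ on $\Omega$, the claim follows from $\tilde h^2\le C\sigma^{-12}\min\{1,(\sigma^4\tilde h)^2\}$.
\end{proof}

\section{Landscape (Proof of Theorem~\ref{thm:landscape})}\label{app:landscape}

We work on the event of Lemma~\ref{lem:conc} and fix $\mu\in\Omega^m$. Part 2 of that lemma has three consequences that we use below. First, for the two nonnegative functions in its list,
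\begin{equation}\label{eq:emp1}
\EN[(1+|x|^2)q]\le2U+\frac LN,\qquad\EN v\le2\int_\Omega vp+\frac LN .
\end{equation}
Second,
\begin{equation}\label{eq:emp2}
|\EN\psi-\bar\psi|\le\min\{1,\ V+L/N\}.
\end{equation}
Since $g\ge f$ and $p\le1$, this implies $\bar\psi\ge-F(\mu)-1$. Third, by Lemma~\ref{lem:pop} and Young's inequality,
\begin{equation}\label{eq:emp3}
\EN\tilde h\ge\frac J4-\frac LN .
\end{equation}

\paragraph{Step 1: the self-interaction.} Put $y_j=(\mu^{(j)}-x)/\sigma$. Differentiation gives
\begin{equation}\label{eq:derivs}
\nabla_j\log f(x)=-\frac{\gamma_jy_j}{\sigma},\qquad
\nabla_j\nabla_l^\top\log f(x)=\frac{\mathbf 1_{j=l}\,\gamma_j(y_jy_j^\top-I_d)-\gamma_j\gamma_l\,y_jy_l^\top}{\sigma^2}.
\end{equation}
Therefore
\[
-\cA F=\EN[h-\zeta],\qquad\text{where}\qquad\zeta=\sigma^{-2}\sum_j\gamma_j^2|y_j|^2 .
\]
We bound $\zeta$ in two ways on $\Omega$. Completing the square gives $b(\theta)\cdot(\theta-x)\le|x-\beta(\theta)|^2/(4\tau)$. Since $\gamma_j^2\le\gamma_j$, it follows that
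\[
h-\zeta\ge-C\sigma^{-2}(1+|x|^2).
\]
On the other hand, $\gamma_j\le\sigma^{-d}/(mf)$ and $|y_j|\le2\sigma^{-2}$. By the choice of $\varepsilon$,
\[
(1-q)\zeta\le\frac fg\cdot\frac{4\sigma^{-d-6}}{mf}=4\sigma^{-2}q .
\]
Insert both bounds in the identity $h-\zeta=\tilde h+q(h-\zeta-h_0)-(1-q)\zeta$. By \eqref{eq:emp1} and \eqref{eq:emp3},
\begin{equation}\label{eq:step1}
-\cA F\ge\frac J4-C_1\sigma^{-2}U-\frac LN .
\end{equation}

\paragraph{Step 2: sparse regions.} Let $\Lambda=C_0/\sigma$. Where $\psi\ge\bar\psi-\Lambda$, we have $qp=\varepsilon e^{-\psi}\le\varepsilon e^{\Lambda+F(\mu)+1}$. Elsewhere, $q\le1\le(\psi-\bar\psi)^2/\Lambda^2$. By \eqref{eq:poincare},
\[
U\le\frac{C_2J}{\Lambda^2}+L\,\frac{e^{F(\mu)+\Lambda}}{m}.
\]
Choose $C_0^2=8C_1C_2$. Then \eqref{eq:step1} gives
\begin{equation}\label{eq:step2}
-\cA F\ge\frac J8-L\,\delta(\mu),\qquad U\le CJ+L\,\delta(\mu).
\end{equation}
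Since $V\le CJ$, inequality \eqref{eq:main} will follow once we prove
\begin{equation}\label{eq:goal}
\err(\mu)\le L\,(J+V+U+1/N).
\end{equation}

\paragraph{Step 3: the score.} We have $\nabla\log(f/p)=\nabla\psi+q\nabla\log f$, and $|\nabla\log f|\le2\sigma^{-3}$ on $\Omega$. So the first term of $\err(\mu)$ is at most $2J+8\sigma^{-6}U+1/N$.

\paragraph{Step 4: the Fisher-Rao step.} Since $f^+_\mu/f=\sum_j\gamma_j\,m\omega_j$, Jensen's inequality gives the usual EM bound
\[
\ell_N(\rho^+_\mu)\le F(\mu)-\sum_j\omega_j\log(m\omega_j).
\]
Let $w_j=(w*\phi_\sigma)(\mu^{(j)})$, so that $\sum_j\omega_jw_j=\EN v$. By the Gibbs variational inequality,
\[
-\sum_j\omega_j\log(m\omega_j)\le\EN v+\log\Big(\frac1m\sum_je^{-w_j}\Big).
\]
Jensen's inequality and the bound $e^{\min\{t,1\}}\le1+t+t^2$ give
\[
\frac1m\sum_je^{-w_j}\le\int e^{-w}f=\int\min\{f,e^{\bar\psi+1}p\}\le e^{\bar\psi}\int e^{\min\{\psi-\bar\psi,1\}}p\le e^{\bar\psi}(1+V).
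\]
Next, $F(\mu)-\ell^\star=-\EN\psi+\EN\log(1+\varepsilon/f)$. The inequality $\log(1+t)\le\frac t{1+t}(1+\log(1+t))$ shows that $\log(1+\varepsilon/f)\le C\sigma^{-4}q$ on $\Omega$. Combining these bounds with \eqref{eq:emp1} and \eqref{eq:emp2},
\begin{equation}\label{eq:step4}
\ell_N(\rho^+_\mu)-\ell^\star\le2V+2\int_\Omega vp+L\,(U+1/N).
\end{equation}

\paragraph{Step 5: bounding $\int_\Omega vp$.} Let $\mathcal T=\{\pm4\sqrt d\,e_i:1\le i\le d\}$. Call $x\in\Omega$ \emph{regular} if $f(x)\ge\varepsilon$, and if $|\psi-\bar\psi|\le1$ at $x$ and at $x+\sigma t$ for every $t\in\mathcal T$. By Markov's inequality and \eqref{eq:ratio}, the other points of $\Omega$ have $p$-measure at most $2U+CV$. By \eqref{eq:w}, they contribute at most $L(U+V)$.

At a regular point, $f(x+\sigma t)/f(x)\le2e^2p(x+\sigma t)/p(x)\le C$ for $t\in\mathcal T$. By \eqref{eq:laplace}, $\sum_j\gamma_je^{t\cdot y_j}\le C$. Now write
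\[
v(x)=\int w(x+\sigma z)\,k_x(z)\dd z,\qquad k_x(z)=\sum_j\gamma_j\,\phi(z-y_j).
\]
Use $\phi(z-y)\le e^{|t|^2/2-t\cdot(z-y)}$ with the best $t\in\mathcal T$ to get $k_x(z)\le Ce^{-4|z|}$.

If $|x+\sigma z|\le2/\sigma$, then $p(x)\le e^{3|z|}p(x+\sigma z)$, because $|\nabla\log p|\le3/\sigma$ on that ball. By \eqref{eq:w}, these pairs $(x,z)$ contribute at most $C\int e^{-|z|}\dd z\int wp\le CV$. Under $k_x$, the point $x+\sigma z$ is a mixture of the variables $\mu^{(j)}+\sigma Z$. So the remaining pairs contribute at most $C\sigma^{-4}\,\mathbb P(|Z|>\sigma^{-2})\le1/N$. In total,
\[
\int_\Omega vp\le L\,(U+V)+1/N .
\]

\paragraph{Step 6: conclusion.} By \eqref{eq:step4} and Step 5, $\ell_N(\rho^+_\mu)-\ell^\star\le L(U+V+1/N)$. Part 3 of Lemma~\ref{lem:conc} gives the same bound for $d_H^2(f_\mu^+,p)$. Projecting a mixing distribution onto $\Omega$ does not increase $\ell_N$, so part 3 also gives $\inf\ell_N\ge\ell^\star-L/N$. This bounds the likelihood gap and proves \eqref{eq:goal}, and hence \eqref{eq:main}.

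At a local minimizer, $\nabla F=0$ and $\Delta F\ge0$, so $-\cA F\le0$. By \eqref{eq:derivs}, each particle is then a weighted average of the data, so $\mu\in\Omega^m$. The second claim follows from \eqref{eq:main}.\qed

\section{Convergence theory (Proof of Theorem~\ref{thm:gd} and Corollary~\ref{cor})}\label{app:gd}

Condition on data in the event of Lemma~\ref{lem:conc}, so that the only randomness is in the $\xi_j$.

\paragraph{The gradient map.} Let $s=\eta m\le1/N$ and $\Phi(\mu)=\mu-s\nabla F(\mu)$. By \eqref{eq:derivs}, on $\Omega^m$ we have $|\nabla F|\le2\sigma^{-3}$, and the nuclear norm of $\nabla^2F$ is at most $C\sigma^{-6}$. In particular $s\|\nabla^2F\|_{\mathrm{op}}\le1/2$.

The $j$th block of $\Phi(\mu)$ is $\mu^{(j)}+s\sigma^{-2}\EN[\gamma_j(x-\mu^{(j)})]$. This is a convex combination of $\mu^{(j)}$ and the data. So $\Phi$ maps the convex set $\Omega^m$ into itself. It is injective there, because $s\nabla F$ is $\frac12$-Lipschitz. The standard descent lemma gives $F\circ\Phi\le F$, and hence $\delta(\mu_n)\le\delta(\mu_0)$ for all $n$.

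\paragraph{Volume expansion.} Let $\Pi$ be the density of $\pi^{\otimes m}$. Since $\log(1+t)\ge t-t^2$ for $|t|\le1/2$, and $\nabla^2\log\Pi\succeq-2I$,
\begin{align*}
\log\det\nabla\Phi&\ge-s\Delta F-s^2\|\nabla^2F\|_{\mathrm{Frob}}^2,\\
\log\Pi\circ\Phi-\log\Pi&\ge-s\,\nabla\log\Pi\cdot\nabla F-s^2|\nabla F|^2 .
\end{align*}
Adding the two lines gives
\[
\log\frac{\Pi(\Phi(\mu))\det\nabla\Phi(\mu)}{\Pi(\mu)}\ge s\Big(-\cA F(\mu)-\frac LN\Big).
\]
Define $S(\mu_0)=\sum_{n<n_0}(-\cA F(\mu_n)-L/N)$, with this value of $L$. By the chain rule and a change of variables,
\[
\int_{\Omega^m}e^{sS(\mu_0)}\,\Pi(\mu_0)\dd\mu_0\le\int_{\Omega^m}\Pi(\Phi^{n_0}(\mu_0))\det\nabla\Phi^{n_0}(\mu_0)\dd\mu_0=\pi^{\otimes m}\big(\Phi^{n_0}(\Omega^m)\big)\le1 .
\]
The law of $\mu_0$ is supported in $\Omega^m$ and has density at most $(CN^d)^m$. On $\Omega^m$ we have $\Pi\ge e^{-Cm/\sigma^2}$. Therefore $\mathbb E\,e^{sS(\mu_0)}\le e^{Cm/\sigma^2}$. By Markov's inequality, with probability at least $1-e^{-m}$,
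\[
\frac1{n_0}\sum_{n<n_0}\big(-\cA F(\mu_n)\big)\le\frac{C\sigma^{-2}+1}{T}+\frac LN .
\]
Inserting \eqref{eq:main} proves the bound on the average error. The total failure probability is at most $1/(2N)+e^{-m}\le1/N$.

The output has the smallest likelihood gap among the $f^+_{\mu_n}$, so its gap obeys the same bound. Since $\inf\ell_N\le\ell_N(\pi)=\ell^\star$, part 3 of Lemma~\ref{lem:conc} bounds $d_H^2(\widehat f,p)$ by this gap plus $L/N$.\qed

\paragraph{Proof of Corollary~\ref{cor}.} Here $T=N$, so it remains to bound $F(\mu_0)$.

For part 1, the observations have norm at most $1/(2\sigma)$ by Lemma~\ref{lem:conc}. Partition $\R^d$ into cubes of side $\sigma$. At most $C\sigma^{-2d}$ of them meet $\Omega$. If the cube of $X_i$ contains $N_i$ observations, then $f_{\mu_0}(X_i)\ge c\,\sigma^{-d}N_i/N$. The average of $\log(N/N_i)$ is the entropy of the cube frequencies, which is at most $\log(C\sigma^{-2d})$. Hence $e^{F(\mu_0)}\le C\sigma^{-d}$, which is a logarithmic factor.

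For part 2, Jensen's inequality and Lemma~\ref{lem:conc} give
\[
F(\mu_0)\le\frac1m\sum_j\frac{\EN|x-\mu_0^{(j)}|^2}{2\sigma^2}\le\big(C+(R_0+1)^2\big)\,\kappa\log N .
\]
So $\delta(\mu_0)\le2/N$ when $m\ge N^{k_0}$ and $k_0$ is large enough.\qed

\end{document}
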